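\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newcommand{\ol}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\ut}{\underline{t}}
\newcommand{\uu}{\underline{u}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\pd}{\dim_{\mathrm{P}}}
\newcommand{\bd}{\dim_{\mathrm{B}}}
\newcommand{\ubd}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\lbd}{\underline{\dim}_{\mathrm{B}}}
\newcommand{\sH}{s_{\mathrm{H}}}
\newcommand{\sB}{s_{\mathrm{B}}}

\title{A short proof of the dimension formulae for a family of overlapping self-affine carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
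\maketitle

\begin{abstract}
Fraser and Shmerkin showed that sliding the columns of a Bedford-McMullen carpet horizontally does not change its Hausdorff, box or packing dimension, unless the translations lie in an exceptional set of codimension one. We give a short proof which uses neither Hochman's theorem nor any of its successors. Their place is taken by an inequality for conditional variances in Gaussian noise and a count of subset sums. The proof also identifies the exceptional set: for all three dimensions it consists precisely of the translations for which the projected system has an exact overlap.
\end{abstract}

\section{Introduction}

\subsection{Self-affine carpets and overlaps}

The carpets of Bedford \cite{bedford} and McMullen \cite{mcmullen} are the standard examples of self-affine sets whose Hausdorff and box dimensions differ. Both dimensions are determined by the number of rectangles in each column of the generating pattern. Fraser and Shmerkin \cite{fs} proved that the same formulae typically survive when the columns are moved sideways and allowed to overlap. Their work was extended to other carpets in \cite{pardo, ks}, and related overlapping systems are studied in \cite{baranydavid, rapaportdiag}.

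The difficulty lies in the projection to the horizontal axis, which is a self-similar set with overlaps. In \cite{fs} it is handled by Hochman's theorem \cite{hochman}, and so by the inverse theorem for entropy. The purpose of this paper is to prove what is needed about the projection directly, and to deduce both dimension formulae from that one statement.

\subsection{Our setting}

Let $n>m>1$ be integers and let $D$ be a non-empty subset of $\{1,\dots,m\}\times\{1,\dots,n\}$. Write $N_i=|\{j:(i,j)\in D\}|$, and let $\ol D=\{i:N_i>0\}$ index the non-empty columns. For $\ut=(t_i)\in[0,1-1/m]^{\ol D}$, let $F_{\ut}\subseteq[0,1]^2$ be the attractor of the iterated function system (IFS)
\[
S_{(i,j),\ut}(x,y)=\Big(\frac xm+t_i,\ \frac{y+j-1}{n}\Big),\qquad (i,j)\in D.
\]
We call such an IFS an \emph{$(m,n)$-system}. The choice $t_i=(i-1)/m$ gives a Bedford-McMullen carpet. The projected IFS consists of the maps $\ol S_{i,\ut}(x)=x/m+t_i$, $i\in\ol D$. It has an \emph{exact overlap} if two distinct words over $\ol D$ give the same composition.

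\section{Results}

Put $\theta=\log m/\log n\in(0,1)$ and
\[
\sH=\frac{\log\sum_{i\in\ol D}N_i^{\theta}}{\log m},\qquad
\sB=\frac{\log|\ol D|}{\log m}+\frac{\log(|D|/|\ol D|)}{\log n}
=(1-\theta)\frac{\log|\ol D|}{\log m}+\frac{\log|D|}{\log n}.
\]
Let $E$ be the set of $\ut\in[0,1-1/m]^{\ol D}$ for which the projected IFS has an exact overlap.

\begin{thm}\label{mainH}
The set $E$ has Hausdorff and packing dimension $|\ol D|-1$, and
\[
\hd F_{\ut}=\sH\quad\text{if }\ut\notin E,\qquad\qquad \hd F_{\ut}<\sH\quad\text{if }\ut\in E.
\]
\end{thm}

\begin{thm}\label{mainB}
The box dimension of $F_{\ut}$ exists for every $\ut$, and
\[
\bd F_{\ut}=\pd F_{\ut}=\sB\quad\text{if }\ut\notin E,\qquad
\bd F_{\ut}=\pd F_{\ut}<\sB\quad\text{if }\ut\in E.
\]
\end{thm}

These are proved in Sections \ref{proofH} and \ref{proofB}. (If $|\ol D|=1$ then $E$ is empty, and we give the empty set dimension $0$.) They contain \cite[Theorems 2.1 and 2.2]{fs}. There each theorem has its own exceptional set, which is shown to have dimension $|\ol D|-1$ and to contain no algebraic $\ut$ without exact overlaps.

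Both lower bounds come from Proposition \ref{separated}: for any positive weights on the columns, one can discard columns of the $k$th iterate until the rest are disjoint, while losing only a subexponential factor of the total weight. The weights $N_i^\theta$ give the Hausdorff dimension, and the weights $N_i$ and $1$ give the box dimension. Beyond basic properties of entropy and dimension we quote three facts, none of which concerns overlaps. They are the Hausdorff dimension of a Bedford-McMullen carpet, a form of de Bruijn's identity from information theory, and the usual criterion for packing and upper box dimension to agree.

We now compare this with earlier arguments. Besides Hochman's theorem, the proof in \cite{fs} uses a covering argument in parameter space, a Diophantine estimate, Marstrand's slice theorem, dimensions of random self-similar sets, and subsystems with uniform fibres in the manner of \cite{fjs}. We keep the idea of approximating from within by separated subsystems, but need none of these tools.

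It is the proof of our one-dimensional input, and not its statement, that we put forward as new. The statement follows from Rapaport's theorem on algebraic contractions \cite{rapaport}, which builds on \cite{hochman}. It also follows from the recent solutions of the exact overlaps conjecture by OpenAI \cite{openai} and by Kittle and Kogler \cite{kk}. The proof in \cite{kk} combines a theorem from \cite{hochman} with a new entropy inequality and the variance summation method. For the contraction $1/m$, Lemmas \ref{gain} and \ref{few} below replace all three. Kittle and Kogler also report supplementary notes with a self-contained proof of Hochman's theorem in 8 pages and a proof of the conjecture in 16 pages. We have not seen those notes and cannot rule out common ground with Lemma \ref{gain}.

Several ideas are borrowed. The strategy of playing growth under convolution against self-similarity is Hochman's. Smoothed quantities which are exactly monotone under convolution are used by Varj\'u \cite{varju} and in \cite{openai, rapaportdiag}. A local variance integrated over scales is central to \cite{kk}, and its Gaussian version was studied for self-similar measures by Wu and Verd\'u \cite{wuverdu}. The small size of sumsets of cylinder endpoints is exploited, through entropy inequalities, in \cite{openai, kk, rapaportdiag}.

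\section{Symbolic notation}\label{notation}

We drop $\ut$ from the notation for maps when it is fixed. For $\lambda\in D^k$ and $\rho\in\ol D^k$, let $S_\lambda$ and $\ol S_\rho$ be the corresponding compositions, with the first letter outermost, and let $\ol\lambda\in\ol D^k$ be the word of first coordinates of $\lambda$. Given numbers $(q_i)_{i\in\ol D}$ and $\rho=(i_1,\dots,i_k)$, write $q_\rho=q_{i_1}\cdots q_{i_k}$. We have
\begin{equation}\label{yrho}
\ol S_\rho([0,1])=m^{-k}[y_\rho,y_\rho+1],\qquad\text{where}\quad y_\rho=\sum_{j=1}^k m^{k+1-j}t_{i_j}.
\end{equation}
Thus $y_\rho$ is a linear form in $\ut$ with integer coefficients in $[0,2m^k]$, and $\ut\in E$ if and only if $y_\rho=y_{\rho'}$ for two distinct words of the same length.

Two operations produce new systems from old ones.
\begin{itemize}
\item \emph{Iterating.} If $W\subseteq\ol D^k$ is non-empty, the maps $S_\lambda$ with $\ol\lambda\in W$ form an $(m^k,n^k)$-system with $N_\rho$ rectangles in column $\rho\in W$. Its attractor lies in $F_{\ut}$, and $\theta$ is unchanged. If $W=\ol D^k$, then the attractor, $\sH$ and $\sB$ are unchanged too.
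\item \emph{Merging.} Two columns with the same translation may be regarded as one column, with repeated maps deleted. This preserves the attractor. It strictly decreases $\sH$, because $(N+N')^\theta<N^\theta+(N')^\theta$ for $N,N'>0$. It strictly decreases $\sB$, because $|\ol D|$ drops and $|D|$ does not grow.
\end{itemize}

Logarithms are natural. We write $H$ for Shannon entropy and $I$ for mutual information.

\section{Separated families of cylinders}\label{line}

This section is devoted to the following statement about the projected IFS.

\begin{prop}\label{separated}
Let $\ut\notin E$ and let $q_i>0$ for $i\in\ol D$. There are sets $W_k\subseteq\ol D^k$ such that the intervals $\ol S_\rho([0,1])$, $\rho\in W_k$, are pairwise disjoint and
\[
\sum_{\rho\in W_k}q_\rho\ \ge\ e^{-o(k)}\Big(\sum_{i\in\ol D}q_i\Big)^k\qquad\text{as }k\to\infty.
\]
\end{prop}

Let $Y$ be a bounded real random variable and let $G$ be an independent standard Gaussian. We measure the spread of $Y$ at scale $r>0$ by
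\[
V(Y,r)=r^{-2}\,\EE\Var(Y\mid Y+rG)=\EE\Var(G\mid Y+rG).
\]
Clearly $0\le V(Y,r)\le\min\{1,r^{-2}\Var Y\}$, and $V(cY,cr)=V(Y,r)$ for $c>0$. The link with entropy is de Bruijn's identity, in the form given by Guo, Shamai and Verd\'u. Their signal-to-noise ratio is our $r^{-2}$.

\begin{thm}[{\cite[Theorems 1 and 13]{gsv}}]\label{immse}
If $Y$ is bounded, then
\[
I(Y;Y+G)=\int_1^\infty V(Y,r)\,\frac{dr}{r}.
\]
If $Y$ takes finitely many values, then $H(Y)=\int_0^\infty V(Y,r)\,dr/r$.
\end{thm}

It will help to express $V$ by resampling. Let $Y'$ be a conditionally independent copy of $Y$ given $Y+rG$, and put
\[
\eta=\frac{Y-Y'}{2r}.
\]
The pair $(Y,Y')$ is exchangeable. Moreover $Y+rG=Y'+rG'$, where $G'$ is again a standard Gaussian, so that $\eta=(G'-G)/2$. Hence
\begin{equation}\label{eta}
\EE\eta^2=\tfrac12V(Y,r)\qquad\text{and}\qquad \EE e^{\eta^2/3}\le\EE e^{G^2/3}=\sqrt3,
\end{equation}
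the first by conditional independence and the second by convexity.

Our first lemma takes the place of the inverse theorem. It says that adding $Y$ to $Z$ increases $V$ by a definite amount, unless $V$ is already close to $1$ or $Y$ has little spread at somewhat smaller scales.

\begin{lma}\label{gain}
Let $Y$ and $Z$ be independent and bounded, let $r>0$, and put $\delta=V(Y+Z,r)-V(Z,r)$. Then $\delta\ge0$ and, with an absolute constant $C$,
\[
\big(1-V(Z,r)\big)\,V(Y,\e r)\le C\big(\e+\sqrt\delta/\e\big)\qquad\text{for all }0<\e\le1/2.
\]
\end{lma}

\begin{proof}
By scaling we may take $r=1$. Let
\[
A=\EE[G\mid Z+G],\qquad B=\EE[G\mid Y+Z+G]=f(Y+Z+G).
\]
Then $\EE[GA]=\EE A^2=1-V(Z,1)$ and $\EE B^2=1-V(Y+Z,1)$. By independence $A=\EE[G\mid Y,Z+G]$, so $B=\EE[A\mid Y+Z+G]$. Pythagoras' theorem gives
\[
\delta=\EE A^2-\EE B^2=\EE(A-B)^2\ge0.
\]
(This is the classical projection argument for Fisher information; see \cite{blachman}.)

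We test $A-B$ against a variable orthogonal to $B$. Resample $Y$ at scale $\e$ to obtain $Y'$ and $\eta=(Y-Y')/(2\e)$, using separate noise so that $(Y,Y')$ is independent of $(Z,G)$. Put
\[
T=\eta\exp\big(-\e\eta G-\e^2\eta^2/2\big)=\eta-\e\eta^2G+R,
\]
where the second equality defines $R$. Integrating first in $G$ and then using \eqref{eta} and $\e^2\le1/4$, we get
\[
\EE T^2=\EE\big[\eta^2e^{\e^2\eta^2}\big]=O(1),\qquad
\EE R^2=\EE\big[\eta^2\big(e^{\e^2\eta^2}-1-\e^2\eta^2\big)\big]=O(\e^4).
\]
Multiplying the density of $G$ by $e^{-hG-h^2/2}$ turns it into the density of $G-h$. Applying this conditionally on $(Y,Y',Z)$, with $h=\e\eta$, gives
\[
\EE[TB]=\EE\Big[\frac{Y-Y'}{2\e}\,f\Big(\frac{Y+Y'}2+Z+G\Big)\Big]=0,
\]
since exchanging $Y$ and $Y'$ changes the sign of the integrand. On the other hand, $\eta$ has mean zero and is independent of $(A,G)$, so
\[
\EE[TA]=-\e\,\EE\eta^2\;\EE[GA]+\EE[RA]=-\tfrac{\e}{2}V(Y,\e)\big(1-V(Z,1)\big)+O(\e^2).
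\]
By Cauchy-Schwarz, $\EE[TA]=\EE[T(A-B)]=O(\sqrt\delta)$. Dividing by $\e$ proves the lemma.
\end{proof}

The second lemma takes the place of any separation hypothesis. The distances between the points $y_\rho$ may be extremely small, but they occupy only $O(k)$ scales.

\begin{lma}\label{few}
If $Y$ takes values in $\{y_\rho:\rho\in\ol D^k\}$, then
\[
\int_0^\infty\sqrt{V(Y,r)}\,\frac{dr}r=O(k),
\]
where the implied constant depends only on $m$.
\end{lma}

\begin{proof}
We may assume that $Y$ is not constant. Let $L$ be the set of logarithms of the non-zero distances $|y_\rho-y_{\rho'}|$, and let $\{u_1,\dots,u_J\}$ be a maximal $1$-separated subset of $L$. Each of the distances $e^{u_j}$ exceeds the sum of the smaller ones, so their $2^J$ subset sums are distinct. By \eqref{yrho}, each subset sum is a combination of the $t_i$ with integer coefficients of modulus at most $2Jm^k$. Therefore
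\[
2^J\le(4Jm^k+1)^m,
\]
which forces $J=O(k)$.

Now resample $Y$ at scale $r$, and let $u$ be the distance from $\log 2r$ to $L$. Either $|\eta|\le e^{-u}$ or $|\eta|\ge e^u$, and in both cases $\eta^2\le e^{-2u}(1+\eta^4)$. By \eqref{eta} and the maximality of $\{u_j\}$,
\[
\sqrt{V(Y,r)}=O(e^{-u})=O\Big(\sum_{j=1}^Je^{-|\log 2r-u_j|}\Big).
\]
Each term of the sum has integral $2$ with respect to $dr/r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{separated}]
Normalise $q$ to be a probability vector. Let $i_1,i_2,\dots$ be independent with law $q$, and put
\[
X=\sum_{j\ge1}m^{1-j}t_{i_j}\in[0,1],\qquad Y_k=y_{(i_1,\dots,i_k)},\qquad Q_k=\lfloor Y_k\rfloor.
\]
Then $m^kX=Y_k+X_k$, where $X_k$ has the law of $X$ and is independent of $Y_k$. We claim that
\begin{equation}\label{entropy}
H(Q_k)\ge kH(q)-o(k).
\end{equation}

Given $Q_k$, the variable $m^kX$ lies in an interval of length $2$ and so has variance at most $1$. By Theorem \ref{immse}, $I(m^kX;m^kX+G\mid Q_k)\le\int_1^\infty r^{-3}\,dr=1/2$. The chain rule now gives
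\begin{equation}\label{info}
H(Q_k)+\tfrac12\ \ge\ I(m^kX;m^kX+G)=\int_1^\infty V(m^kX,r)\,\frac{dr}r.
\end{equation}
Also $V(X,r/m)=V(Y_1+X_1,r)\ge V(X,r)$ by Lemma \ref{gain}. Thus for each $r>0$ the sequence $V(X,m^{-j}r)$ increases to a limit $v(r)\le1$.

\emph{Case 1: $v(r)=1$ for all $r$.} By monotone convergence, the integral in \eqref{info} is at least
\[
\sum_{j=1}^k\int_1^mV(X,m^{-j}r)\,\frac{dr}r=k\log m-o(k).
\]
Since $H(q)\le\log|\ol D|\le\log m$, this proves \eqref{entropy}.

\emph{Case 2: $v_0:=v(r_0)<1$ for some $r_0$.} Put $r_j=m^{-j}r_0$ and $\delta_j=v_0-V(X,r_j)$, so that $\delta_j\to0$. For every $k$,
\[
V(Y_k+X_k,r_j)-V(X_k,r_j)=V(X,r_{j+k})-V(X,r_j)\le\delta_j.
\]
Fix $\sigma\in(0,1/2]$. Every small $r$ can be written as $\e r_j$ with $\sigma/m<\e\le\sigma$, and $j\to\infty$ as $r\to0$. Lemma \ref{gain} gives
\[
(1-v_0)\,V(Y_k,r)\le C\big(\sigma+m\sqrt{\delta_j}/\sigma\big)\qquad\text{for all }k.
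\]
As $\sigma$ is arbitrary, $V(Y_k,r)\to0$ as $r\to0$, \emph{uniformly in $k$}. Given $\gamma>0$, choose $r_*\in(0,1)$ such that $V(Y_k,r)\le\gamma^2$ for all $r\le r_*$ and all $k$. By Lemma \ref{few},
\[
\int_0^1V(Y_k,r)\,\frac{dr}r\le\log\frac1{r_*}+\gamma\int_0^{r_*}\sqrt{V(Y_k,r)}\,\frac{dr}r\le\log\frac1{r_*}+O(\gamma k),
\]
so the left-hand side is $o(k)$. Since $V(m^kX,r)\ge V(Y_k,r)$, Theorem \ref{immse} shows that the integral in \eqref{info} is at least $H(Y_k)-o(k)$. There are no exact overlaps, so $H(Y_k)=kH(q)$, and \eqref{entropy} follows in this case too.

It remains to choose the words. For each value $z$ of $Q_k$, let $P(z)$ be its probability, and let $\rho(z)$ maximise $q_\rho$ among the $\rho\in\ol D^k$ with $\lfloor y_\rho\rfloor=z$. By Jensen's inequality and \eqref{entropy},
\begin{align*}
\log\sum_zq_{\rho(z)}=\log\EE\,\frac{q_{\rho(Q_k)}}{P(Q_k)}
&\ge\EE\log q_{(i_1,\dots,i_k)}+H(Q_k)\\
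&=H(Q_k)-kH(q)\ge-o(k).
\end{align*}
Let $W_k$ consist of the $\rho(z)$ with $z$ even or of those with $z$ odd, whichever family is heavier. By \eqref{yrho} the corresponding intervals are disjoint.
\end{proof}

\section{Calculation of the Hausdorff dimension}\label{proofH}

Bedford \cite{bedford} and McMullen \cite{mcmullen} proved that $\hd F_{\ut}=\sH$ when $t_i=(i-1)/m$ for all $i\in\ol D$. We transfer this to other translations by comparing covers. Call $\ut$ \emph{non-overlapping} if $|t_i-t_{i'}|\ge1/m$ whenever $i\ne i'$.

\begin{lma}\label{compare}
For every $\ut$ we have $\hd F_{\ut}\le\sH$, with equality if $\ut$ is non-overlapping.
\end{lma}

\begin{proof}
It suffices to show that $\hd F_{\ut}\le\hd F_{\uu}$ whenever $\uu$ is non-overlapping, since the Bedford-McMullen translations can play either role.

Let $\Pi_{\ut}:D^{\mathbb N}\to F_{\ut}$ be the coding map. Its second coordinate does not depend on $\ut$. Let $U\subseteq\mathbb R^2$ have diameter in $[m^{-k-1},m^{-k})$. The intervals $\ol S_{\rho,\uu}([0,1])$, $\rho\in\ol D^k$, have length $m^{-k}$ and disjoint interiors, so at most three of them meet the projection of $U$ to the horizontal axis. Hence $\Pi_{\ut}(\Pi_{\uu}^{-1}U)$ is covered by three squares of side $m^{-k}\le m\operatorname{diam}U$. Applying this to each member of a fine cover of $F_{\uu}$ gives $\mathcal H^s(F_{\ut})\le3(\sqrt2\,m)^s\,\mathcal H^s(F_{\uu})$ for all $s>0$.
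\end{proof}

\begin{proof}[Proof of Theorem \ref{mainH}]
Let $\ut\notin E$ and take $W_k$ from Proposition \ref{separated} with $q_i=N_i^\theta$. The $(m^k,n^k)$-system with columns $W_k$ is non-overlapping, so Lemma \ref{compare} gives
\[
\sH\ge\hd F_{\ut}\ge\frac{\log\sum_{\rho\in W_k}N_\rho^\theta}{k\log m}\ge\sH-o(1).
\]
If $\ut\in E$, some iterate has two columns with the same translation. Merging them and applying Lemma \ref{compare} gives $\hd F_{\ut}<\sH$.

Finally, distinct words $\rho\in\ol D^k$ give distinct linear forms $y_\rho$, because the base $m$ digits of the coefficient of $t_i$ record where $i$ occurs in $\rho$. So $E$ lies in a countable union of hyperplanes. If $|\ol D|\ge2$, it contains the section $\{t_i=t_{i'}\}$ of the parameter cube for any $i\ne i'$. Thus $\hd E=\pd E=|\ol D|-1$.
\end{proof}

\section{Calculation of the box and packing dimensions}\label{proofB}

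Both bounds come from counting approximate squares.

\begin{lma}\label{count}
For every $\ut$ we have $\ubd F_{\ut}\le\sB$. If $\ut\notin E$, then $\lbd F_{\ut}\ge\sB$.
\end{lma}

\begin{proof}
For large $k$ put $\ell=\lfloor k/\theta\rfloor-k$, and consider the rectangles
\[
S_\lambda\big(\ol S_\rho([0,1])\times[0,1]\big),\qquad\lambda\in D^k,\ \rho\in\ol D^\ell.
\]
They have height $n^{-k}$ and width $m^{-k-\ell}\in[n^{-k},mn^{-k})$. They cover $F_{\ut}$, and each meets $F_{\ut}$. The number of pairs $(\lambda,\rho)$ is $|D|^k|\ol D|^\ell=n^{k\sB+O(1)}$, which gives the upper bound.

If $\ut\notin E$, use Proposition \ref{separated} to choose $W_k$ for the weights $q_i=N_i$, and $W'_\ell$ for the weights $q_i=1$. The rectangles with $\ol\lambda\in W_k$ and $\rho\in W'_\ell$ have disjoint interiors, and their number is
\[
|W'_\ell|\sum_{\omega\in W_k}N_\omega\ge e^{-o(k)}|\ol D|^\ell|D|^k=n^{k\sB-o(k)}.
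\]
A set of diameter at most $n^{-k}$ meets only a bounded number of them, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Lemma \ref{count} gives $\bd F_{\ut}=\sB$ for $\ut\notin E$. For $\ut\in E$ it gives $\ubd F_{\ut}<\sB$, after merging two columns of an iterate.

A compact set $F$ satisfies $\pd F=\ubd F$ provided that $\ubd(F\cap U)=\ubd F$ for every open $U$ meeting $F$ \cite[Corollary 3.9]{falconer}. This applies to $F_{\ut}$, since any such $U$ contains a bi-Lipschitz copy $S_\lambda(F_{\ut})$.

It remains to show that the box dimension exists when $\ut\in E$. (This is part of the statement in \cite{fs}, although the argument given there only bounds the upper box dimension at these parameters.) We remove the exact overlaps by padding words with a fixed suffix. Let $a_k\le m^k$ and $b_k$ be the numbers of distinct maps $\ol S_\rho$, $\rho\in\ol D^k$, and $S_\lambda$, $\lambda\in D^k$, respectively. Applying Lemma \ref{count} to the $k$th iterate, with all coincident columns merged, gives
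\[
\ubd F_{\ut}\le\beta_k:=(1-\theta)\frac{\log a_k}{k\log m}+\frac{\log b_k}{k\log n}.
\]

Fix a basis of the free abelian group $\Gamma\subset\mathbb R$ generated by the $t_i$. By \eqref{yrho} there is $c\in\mathbb N$, independent of $k$, such that all coordinates of the differences $y_\rho-y_{\rho'}$, $\rho,\rho'\in\ol D^k$, have modulus less than $M=m^{k+c}$. Fix $\tau\in D^c$. After merging, the maps $S_\lambda\circ S_\tau$, $\lambda\in D^k$, form an $(m^{k+c},n^{k+c})$-system with $a_k$ columns and $b_k$ maps, whose attractor lies in $F_{\ut}$.

An exact overlap in the projection of this system would give a relation $\sum_{j=1}^pM^{p-j}w_j=0$, where the $w_j$ are differences as above and are not all zero. The last non-zero $w_j$ would then lie in $M\Gamma$, contrary to the choice of $c$. So the lower bound in Lemma \ref{count} applies, and
\[
\lbd F_{\ut}\ge\frac{k}{k+c}\,\beta_k\ge\frac k{k+c}\,\ubd F_{\ut}.
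\]
Letting $k\to\infty$ finishes the proof.
\end{proof}

\section{Generalisations and remarks}

\subsection{Other contraction ratios}

In \cite[Theorem 7.1]{fs} the formulae are extended to contractions $0<b<a\le1/2$, with at most $1/a$ columns, each made of non-overlapping rectangles. The hypothesis is that for some $\kappa>0$ and infinitely many $k$, the points $\ol S_\rho(0)$, $\rho\in\ol D^k$, are $\kappa^k$-separated. Our argument gives these formulae too.

Indeed, Section \ref{line} used that $m$ is an integer only to show $J=O(k)$ in Lemma \ref{few}. For the $k$ just described this is immediate, as $L$ lies in an interval of length $O(k)$. So Proposition \ref{separated} holds along a subsequence. It then holds for all $k$ by Fekete's lemma, because concatenating words shows that the largest weight of a disjoint family is supermultiplicative. The formulae follow as before, with $1/a$ and $1/b$ in place of $m$ and $n$, and with the theorem of Lalley and Gatzouras \cite{lalley} supplying the value $\sH$ for the translations $t_i=(i-1)a$.

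\subsection{Final remarks}

The padding argument shows that $\bd F_{\ut}=\lim_k\beta_k$ for every $\ut$. With Theorem \ref{mainH} in place of Lemma \ref{count}, it shows likewise that $\hd F_{\ut}$ is the limit of the values of $\sH$ for the fully merged iterates. B\'ar\'any and David \cite{baranydavid} obtained formulae of this kind under weak separation assumptions.

Our method does not reprove the exact overlaps conjecture for a general contraction ratio $a$. Without a separation hypothesis, counting subset sums then gives only $2^J\le(2J+1)^{k|\ol D|}$. This yields $J=O(k\log k)$, whereas the proof of Proposition \ref{separated} needs $J=O(k)$.

\end{document}
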